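\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\F}{\mathbb F}

\title{A short proof of the Blokhuis--Mazzocca theorem\\ on planar Kakeya sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blokhuis and Mazzocca determined the smallest Kakeya sets in $\F_q^2$ for odd $q$. We give a short, self-contained proof of their bound and of their classification of equality. It uses one product identity and elementary counting. It needs no blocking-set theorem and treats all odd prime powers uniformly.
\end{abstract}

\section{Introduction}

A \emph{Kakeya set} in $\F_q^2$ is a union of $q+1$ lines, one in each direction. The following is the main theorem of \cite{BM} (Proposition~7 there, or Proposition~8 in dual form).

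\begin{theorem}[Blokhuis--Mazzocca]
Let $q$ be an odd prime power. Every Kakeya set $K\subseteq\F_q^2$ satisfies
\[
|K|\ \ge\ \frac{q(q+1)}2+\frac{q-1}2 .
\]
Equality holds if and only if $q$ of its lines, together with the line at infinity, form a dual oval, that is, a set of $q+1$ lines with no three concurrent. In that case, in suitable affine coordinates, the lines of $K$ are the $q$ tangents of the parabola $y^2=4x$ and its axis $y=0$.
\end{theorem}

\paragraph{Previous work.}
Wolff's argument \cite{W} shows that the excess $|K|-q(q+1)/2$ is nonnegative. For odd $q$, the excess was bounded below by $(q+2)/3$ for $q\ge7$ (Blokhuis and Bruen \cite{BB}), by $q/3$ (Faber \cite{F}, who conjectured the sharp value), and by $(5q-1)/14$ (Cooper \cite{C}).

The proof in \cite{BM} is the simplest earlier proof of the theorem known to me. It derives the inequality from two outside results: the Jamison--Brouwer--Schrijver theorem on affine blocking sets \cite{J,BS} and the Bichara--Korchm\'aros theorem on internal nuclei \cite{BK}. For the equality case it then applies Segre's lemma of tangents \cite{S} to four different triangles, and obtains the conic by elimination. Ball and Csajb\'ok \cite{BC} later treated the more general problem of odd secants of arbitrary $(q+2)$-sets. Their argument uses curves of degree six and loses an additive constant.

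\paragraph{What is new.}
Only the proof is new. We attach a rational function $r_i$ to each line $L_i$, and a single identity shows that $r_i=-r_j$ where two lines meet. This gives two simplifications.
\begin{itemize}
\item The blocking-set theorem is replaced by counting the solutions of the one-variable equations $r_j=1$ (Step~1).
\item The four triangle computations and the elimination disappear. The conic comes from the fact that two distinct elements with the same square are opposite (Step~3).
\end{itemize}
The bound and the classification are obtained together, and no outside result is used.

Several ingredients have precedents. The relation $r_i=-r_j$ is a form of Segre's lemma. For the lines called light below, it corresponds to the scaled version in \cite{BC}; Step~1 depends on having it for all lines, normalised at infinity. Formula \eqref{size} is Faber's \cite{F}. The symmetry between simple and triple points in Step~3 appears in dual form in \cite{C,BM}. The counts in Steps~2 and~4 follow \cite{BM}. All of these are proved here.

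\section{A rational function on each line}

Let $K$ be the union of $L_0,\dots,L_q$. For $P\in K$, let $m(P)$ be the number of these lines through $P$. Call $P$ \emph{simple}, \emph{double} or \emph{triple} if $m(P)=1$, $2$ or $3$. Any two of the lines meet exactly once. So summing $1=m-\binom m2+\binom{m-1}2$ over $K$ gives
\begin{equation}\label{size}
|K|=\frac{q(q+1)}2+\sigma,\qquad\text{where}\quad \sigma=\sum_{P\in K}\binom{m(P)-1}2 .
\end{equation}

Each $L_i$ has $q$ points and meets $q$ other lines, so $\sum_{Q\in L_i}(m(Q)-2)=0$. Take an affine parameter $t$ on $L_i$ and define
\[
r_i=\prod_{Q\in L_i}\bigl(t-t(Q)\bigr)^{m(Q)-2}.
\]
Since the exponents sum to zero, this rational function on $L_i$ does not depend on the choice of $t$. It is a quotient of two coprime monic polynomials of the same degree
\[
d_i=\#\{\text{simple points of }L_i\}=\sum_{Q\in L_i,\ m(Q)\ge3}(m(Q)-2).
\]
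Its poles are the simple points, so it is defined wherever $L_i$ meets another $L_j$. As $m(m-2)\le3\binom{m-1}2$ for $m\ge3$, we have
\begin{equation}\label{D}
D:=\sum_{i=0}^q d_i=\sum_{m(P)\ge3}m(P)\bigl(m(P)-2\bigr)\le3\sigma .
\end{equation}
If $d_i=0$, then all points of $L_i$ are double and $r_i=1$. If $d_i=1$, we call $L_i$ \emph{light}. A light line has one simple point and one triple point, and its other points are double.

Let $v_i$ be the direction vector of $L_i$ that has the form $(1,a)$ or $(0,1)$.

\begin{lemma}
Let $P$ be the common point of $L_i$ and $L_j$, where $i\ne j$.
\begin{enumerate}
\item[(a)] $r_i(P)=-r_j(P)$.
\item[(b)] If $P$ is triple and $r_i(P+tv_i)=r_j(P+tv_j)$ as rational functions of $t$, then the third line through $P$ has direction $v_i+v_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $L_k$ as the zero set of $f_k(X)=\det(v_k,X)-c_k$. The polynomial $\prod_{k\ne i}f_k(P+tv_i)$ has leading coefficient $\prod_{k\ne i}\det(v_k,v_i)$, which equals $1$. Indeed, for $v_i=(0,1)$ every factor is $1$, and for $v_i=(1,a)$ the product is $-\prod_{b\ne a}(a-b)=1$, because the nonzero elements of $\F_q$ have product $-1$.

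This polynomial vanishes to order $m(Q)-1$ at each $Q\in L_i$, so it equals $(t^q-t)\,r_i(P+tv_i)$. Since $f_j(P+tv_i)=-t\det(v_i,v_j)$, we obtain
\begin{equation}\label{key}
r_i(P+tv_i)=\frac{\det(v_i,v_j)}{1-t^{q-1}}\prod_{k\ne i,j}f_k(P+tv_i).
\end{equation}
At $t=0$, the right side changes sign when $i$ and $j$ are exchanged. This proves (a).

For (b), let $L_h$ be the third line and put $C=\prod_{k\ne i,j,h}f_k(P)\ne0$. The derivative of \eqref{key} at $t=0$ is $C\det(v_i,v_j)\det(v_h,v_i)$. By hypothesis it equals $C\det(v_j,v_i)\det(v_h,v_j)$. Hence $\det(v_h,v_i+v_j)=0$.
\end{proof}

\section{Proof of the theorem}

Assume that $\sigma\le(q-1)/2$, so that $D\le3(q-1)/2$ by \eqref{D}. We show that $\sigma=(q-1)/2$ and that the lines are the tangents and the axis of a parabola. Let $n$ be the number of light lines.

\paragraph{Step 1. Some line has $d_i=0$.}
Suppose not. Then $D\ge2(q+1)-n$.

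On a light line $L_i$, choose the parameter so that the triple point is $t=1$ and the simple point is $t=-1$. Then $r_i=(t-1)/(t+1)$, so the midpoint $t=0$ is a double point $M$ with $r_i(M)=-1$. By part (a) of the Lemma, the other line $L_j$ through $M$ has $r_j(M)=1$. The pair $(j,M)$ determines $i$, because $M$ is double.

Each $r_j$ is a quotient of two distinct monic polynomials of degree $d_j\ge1$, so it takes the value $1$ at no more than $d_j-1$ points. Therefore
\[
n\le\sum_{j=0}^q(d_j-1)=D-(q+1).
\]
Together with $D\ge2(q+1)-n$, this gives $D\ge3(q+1)/2$, a contradiction.

\paragraph{Step 2. Two light lines share their triple point.}
Say $d_0=0$. No other line has $d_i=0$, since part (a) would give $1=-1$. Hence $D\ge2q-n$, and so $n\ge(q+3)/2$. There are at most $\sigma\le(q-1)/2$ triple points. Thus two light lines, say $L_1$ and $L_2$, have the same triple point $P$. Let $L_3$ be the third line through $P$.

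The lines $L_0,L_1,L_2$ form a triangle, so we can choose affine coordinates in which
\[
L_0:\ x=0,\qquad L_1:\ y=x+1,\qquad L_2:\ y=-x-1,\qquad P=(-1,0).
\]

\paragraph{Step 3. The parabola.}
Use $x$ as the parameter on each light line $L_i$, and let its simple point have $x=s_i$. Since $r_0=1$, part (a) gives $r_i=-1$ at $x=0$. So the triple point of $L_i$ has $x=-s_i$, and
\[
r_i=\frac{x+s_i}{x-s_i}.
\]
Clearing denominators in $r_i=-r_j$, we find that
\begin{equation}\label{square}
x^2=s_is_j\quad\text{at the common point of two light lines $L_i$ and $L_j$.}
\end{equation}
We have $s_1=s_2=1$, so $r_1$ and $r_2$ are the same function of $x$. By part (b), $L_3$ has direction $(1,1)+(1,-1)=(2,0)$. It is therefore the axis $y=0$.

Now let $L_i$ be a light line with $i>3$. It misses $P$, so it meets $L_1$ and $L_2$ in distinct points. Their $x$-coordinates are distinct, as $L_i$ is not vertical, and by \eqref{square} both have square $s_i$. So the two points are $(u,u+1)$ and $(-u,u-1)$ for some $u\ne0$ with $u^2=s_i$. Hence $L_i$ is the line
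\[
T_u:\quad x-uy+u^2=0,
\]
and its triple point, which has $x=-u^2$, is $(-u^2,0)$. The same description holds for $L_1=T_1$ and $L_2=T_{-1}$. Thus \emph{every light line other than $L_3$ is some $T_u$ with $u\ne0$, and its triple point lies on $L_3$.}

\paragraph{Step 4. Conclusion.}
Suppose that $k$ of the $q-1$ lines other than $L_0$ and $L_3$ are light. The rest have $d_i\ge2$. Each triple point on $L_3$ lies on at most two of these $k$ lines, so $d_3\ge k/2$. Therefore
\[
\frac{3(q-1)}2\ \ge\ 3\sigma\ \ge\ D\ \ge\ \frac k2+k+2(q-1-k)\ =\ \frac{3(q-1)}2+\frac{q-1-k}2 .
\]
This forces $k=q-1$ and $\sigma=(q-1)/2$. By \eqref{size}, the lower bound is proved.

Since $L_0=T_0$, we have also shown that in the case of equality the lines are $y=0$ and all the $T_u$ with $u\in\F_q$. The line $T_u$ is the tangent to $y^2=4x$ at $(u^2,2u)$. These $q$ tangents have distinct directions, and no point lies on three of them, because their equation is monic quadratic in $u$. So they form a dual oval with the line at infinity.

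Conversely, suppose that $q$ of the lines of a Kakeya set form a dual oval with the line at infinity, and let $L$ be the remaining line. Every point with $m\ge3$ is then a triple point lying on $L$ and on two of those $q$ lines. Each of the $q$ lines meets $L$ once, so $\sigma\le\lfloor q/2\rfloor=(q-1)/2$. By the lower bound, equality holds. \qed

\end{document}
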